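\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[title]{appendix}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eproof}{\hfill$\blacksquare$}

\begin{document}

\title{Rational Standoffs and the Speed of Social Learning on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bayesian agents each receive one signal, and then repeatedly guess an unknown state while watching their friends' guesses. On a regular tree, the number of signals that can reach an agent grows exponentially over time. Whether the probability of a mistake falls correspondingly fast, at a doubly exponential rate, has been open since the work of Kanoria and Tamuz. We show that the answer is no in general. When everyone has three friends, the probability can fall no faster than a single exponential. This happens for binary signals when indifferent agents side with their friends, and for an open set of signal distributions under every symmetric way of breaking ties. The cause is a standoff, in which two friends each strictly prefer to keep disagreeing with the other.
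\end{abstract}

\section{Introduction}

\cite{CLX} run experiments in which people repeatedly guess an unknown state after seeing their friends' earlier guesses. One pattern that helps them to tell naive learners from Bayesian ones is the tendency of close-knit groups to become stuck. If every member of a group has most of her friends inside it, and members follow the majority, then a shared initial mistake is never corrected. One expects rational agents to do better. They understand that a friend who keeps agreeing may be echoing them, while a friend who keeps disagreeing must have good reasons. In this paper we show that rational agents can be caught in the same configuration, and that this changes the order of magnitude of the time needed to learn.

We work in the model of \cite{GK}, on a regular tree. Trees describe the local structure of large sparse random networks, and they appear to be ideal for learning: an agent's friends draw on disjoint sources, and the number of agents within distance $t$ grows exponentially in $t$. If a reasonable part of that information gets through, then the probability of a mistake in period $t$ is at most $\exp(-cb^t)$ for some $c>0$ and $b>1$. This is called \textit{doubly exponential convergence}.

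\cite{KT} raised the question of whether Bayesian agents converge this quickly on regular trees. They conjectured that they do when the degree is at least five, and their numerical calculations suggested the same for degree three. To our knowledge, the question has not been decided in the literature for any degree of three or more.

We show that doubly exponential convergence fails at degree three. Suppose that signals are binary and wrong with probability $\delta\leq 1/3$, and that an indifferent agent sides with the majority of her friends. Then the probability of a mistake in period $t$ is at least
\[
\delta^2(\delta/3)^{2t}.
\]
Reaching an error of $\eps$ thus takes at least of the order of $\log(1/\eps)$ periods, rather than $\log\log(1/\eps)$. The delay comes from the agents' behavior. With the same network, signals and binary actions, a simple coordinated rule does converge doubly exponentially.

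The mechanism is as follows. Consider an agent with two friends who have always agreed with her, and one who has always disagreed. She gives the dissenter much more weight than either of the others. In fact, she can deduce exactly why he is holding out: his own signal and both of his other friends are on his side. But his latest action shows only that his friends were on his side two periods ago, whereas she knows that hers were on her side one period ago. She has the same kind of evidence as he does, and hers is fresher, so she stays put. He reasons in the same way. We call this a \textit{standoff}. A chain of mistaken agents, each in a standoff with her one friend off the chain, erodes only from its ends. Hence about $2t$ wrong signals suffice to mislead an agent for $t$ periods, although exponentially many correct signals are within her reach.

The conclusion does not hinge on how ties are broken. We also prove an exponential lower bound for an open set of finite signal distributions under every symmetric tie-breaking rule, including the rule of following one's own signal that Kanoria and Tamuz use in their calculations. We obtain a weaker bound, which still rules out doubly exponential convergence, for a class of continuous signals under which ties do not occur.

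We do not resolve the conjecture for degree five and above. For those degrees, and for degree four, we show that errors fall at least exponentially when signals are accurate enough.

Our paper relates to several parts of the literature on repeated social learning. \cite{GK} and \cite{RSV} study whether agents eventually agree, and \cite{MST} show that agents with atomless private beliefs learn the state on large undirected networks. These results give no rate in time. \cite{MST} also show by example that learning can fail when beliefs have atoms and indifferent agents keep disagreeing. In our standoffs both parties have strict preferences in every period.

Self-sustaining mistakes are also central to the rational groupthink of \cite{HMST}; see \cite{HST} for general networks. In those papers agents receive a new signal every period, and the issue is the constant in an exponential rate. Here all of the signals arrive at the outset, and the issue is the form of the rate. That a chain of like-minded agents is stable under majority rule on the tree of degree three is well known \citep{Howard}. Our task is to show that it survives Bayesian updating, in which the weights on friends are endogenous and unequal. We use two existing tools: the dynamic cavity method of \cite{KM}, as applied to Bayesian agents by \cite{KT}, and a version of the overturning principle of \cite{SS}.

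\section{The Model}

\textbf{Agents:} The agents are the vertices of the infinite tree in which every vertex has $d$ neighbors, whom we call \textit{friends}. Friendship is mutual. We take $d=3$ except in Section~\ref{more} and Appendix~\ref{higher}.

\textbf{States and Actions:} The state $\theta\in\{+,-\}$ is drawn once, and the two values are equally likely. We write $\Prob_\theta$ for probabilities conditional on $\theta$. In each period $t=0,1,2,\ldots$, every agent chooses an action in $\{+,-\}$. She earns 1 if it equals $\theta$ and 0 otherwise. Payoffs are not observed.

\textbf{Signals:} Each agent receives one private signal before period 0. Signals are independent and identically distributed given $\theta$. We identify a signal with its log-likelihood ratio $\ell$ in favor of $+$, which we assume to be finite and nonzero, and we call $|\ell|$ its \textit{strength}. Signals are symmetric: the law of $\ell$ under $\Prob_+$ is the law of $-\ell$ under $\Prob_-$. Let
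\[
\delta=\Prob_-(\ell>0)\in(0,1/2)\qquad\text{and}\qquad \lambda=\log\frac{1-\delta}{\delta}.
\]
Signals are \textit{binary} if $\ell$ takes only the values $\lambda$ and $-\lambda$.

\subsection*{Choices and Ties}

In period $t$ an agent knows her signal and her friends' actions in all earlier periods. She is myopic, and chooses the state that is more likely given this information. The network and the behavior of all agents are common knowledge.

Ties are resolved by a \textit{symmetric} rule. This means a deterministic rule, common to all agents, that does not depend on how an agent's friends are labeled and that reverses its choice when the signs of her signal and of all observed actions are reversed. Following one's own signal is symmetric, as is following the majority of one's three friends. A symmetric rule is \textit{deferential} if an agent who is indifferent in period 1 follows the majority of her friends. This places no further restriction on later periods.

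By symmetry, the probability that an agent's period-$t$ action is wrong is the same for all agents and in both states. We denote it by $\eps_t$.

\subsection*{The Weight of a Friend's History}

An agent's friends are not independent sources, since they all watch her. They become independent once her own actions are held fixed. Suppose that agent $i$ is secretly replaced by an automaton that plays a fixed sequence $a$, while everyone else keeps the same strategy.\footnote{To define strategies everywhere, let an agent follow her signal after any observation that cannot occur in the true process.} Let $Q_\theta(b\mid a)$ be the probability in state $\theta$ that a given friend of $i$ then plays the history $b$ in periods $0,\ldots,t$. This depends on $a$ only through period $t-1$. As only finitely many signals are involved, it is positive in one state if and only if it is positive in the other. In that case, the \textit{weight} of $b$ is
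\[
w(b\mid a)=\log\frac{Q_+(b\mid a)}{Q_-(b\mid a)}.
\]

The following factorization is due to \cite{KT}. It is proved in Appendix~\ref{proofs}, along with our results for degree three.

\begin{lemma}\label{cavity}
Fix a signal $\ell$ for agent $i$ and histories $b_1,b_2,b_3$ for her friends through period $t$. Let $a$ be the history that her strategy produces from them. Given $\theta$ and $\ell$, the probability that her friends play these histories is $\prod_k Q_\theta(b_k\mid a)$. If one friend is an automaton playing the specified history, then the same formula holds with his factor deleted.
\end{lemma}

Call an observation \textit{feasible} if all three factors are positive. Statements about an agent's choices refer to feasible observations. After such an observation, her log odds in favor of $+$ in period $t+1$ are
\begin{equation}\label{odds}
\ell+w(b_1\mid a)+w(b_2\mid a)+w(b_3\mid a).
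\end{equation}

\section{Standoffs and Slow Learning}

There are exponentially many histories, and the weight of each depends on the weights of the others. Our approach is to isolate two histories that can be analyzed without knowing the rest.

Say that an agent \textit{holds through $t$} if she plays $+$ in every period $0,\ldots,t$. From her point of view, a friend is an \textit{ally through $t$} if he plays $+$ in all of those periods, and an \textit{opponent through $t$} if he plays $-$ in all of them. An ally \textit{defects} in the first period in which he plays $-$.

Let $p_t^\theta$ be the probability in state $\theta$ that an agent holds through $t$ when one of her friends is an automaton that always plays $+$. Let $q_t^\theta$ be the same probability when the automaton always plays $-$. Set $p_{-1}^\theta=1$, and, when the probabilities are positive, define
\[
U_t=\log\frac{p_t^+}{p_t^-}\qquad\text{and}\qquad V_t=\log\frac{q_t^+}{q_t^-}.
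\]
Thus $U_0=V_0=\lambda$. An agent who has held gives weight $U_t$ to an ally through $t$ and, by symmetry, weight $-V_t$ to an opponent through $t$. The probability of a defection in period $t\geq1$ is $r_t^\theta=p_{t-1}^\theta-p_t^\theta$.

Our first observation is that a defection is at least as informative as the agreement that preceded it, and points the other way.

\begin{lemma}\label{defect}
For every $t\geq1$, the probabilities $p_t^\theta$ are positive and:
\begin{itemize}
\item a friend who defects in period $t$ has weight at most $-U_{t-1}$;
\item $U_t\geq U_{t-1}$, with strict inequality if $r_t^->0$;
\item $p_t^+\geq p_s^+-e^{-U_s}p_s^-$ for all $0\leq s\leq t$.
\end{itemize}
\end{lemma}

The defector has chosen $-$ despite seeing an ally worth $U_{t-1}$, so the rest of his information must be at least that strong. As defection is bad news, each further period without it is good news.

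Next, let $Z_t$ be the set of signals with which an agent holds through $t$ when she has two allies and one opponent through $t-1$. Thus $Z_0$ is the set of positive signals, and $Z_{t+1}\subseteq Z_t$. By \eqref{odds}, whether $\ell\in Z_t$ remains in $Z_{t+1}$ is governed by the sign of $\ell+2U_t-V_t$. Let $z_t^\theta=\Prob_\theta(\ell\in Z_t)$.

\begin{lemma}\label{chain}
For every $t\geq0$,
\[
q_t^\theta\geq z_t^\theta\,(p_{t-1}^\theta)^2,\qquad
p_{t+1}^-\geq 2\,z_{t+1}^-\,q_t^+\,p_t^-,\qquad\text{and}\qquad
\eps_t\geq (p_t^-)^2.
\]
\end{lemma}

The middle inequality describes a chain. An agent on it needs only one more mistaken friend, since her remaining friend can be a correct opponent. If $z_t^-$ stays bounded away from zero, then each additional period of error costs only a constant factor in probability. The question is therefore whether two allies continue to offset one opponent forever.

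\subsection{A Coordinated Benchmark}

We first note what could be achieved if agents followed instructions. Orient the tree so that each agent has one parent and two children. In period 0 everyone follows her signal. In odd periods an agent plays $+$ if and only if both of her children just did, and in later even periods if and only if at least one of them just did.

The two children act on disjoint sets of signals. Over two periods, an error probability of $x$ thus becomes $(2x-x^2)^2$ in state $+$, and $2x^2-x^4\leq(2x-x^2)^2$ in state $-$. For $x\leq1/3$ this is at most $\min\{25x/27,\,4x^2\}$. So if $\delta\leq1/3$, the error is at most $\exp(-c\,2^{t/2})$ for some $c>0$. This kind of amplification goes back to \cite{MS}; see \cite{ZPMHC} for binary relay trees. Neither the sparsity of the network nor the coarseness of actions prevents doubly exponential convergence.

\subsection{Binary Signals}

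Our main result shows that myopic Bayesian agents fall far short of this benchmark.

\begin{proposition}\label{binary}
Suppose that signals are binary with $\delta\leq1/3$, and that the tie-breaking rule is deferential. Then for every $t\geq1$:
\begin{itemize}
\item an agent with an opponent through $t-1$ holds through $t$ if and only if her signal is positive and her other two friends are allies through $t-1$;
\item $V_t=\lambda+2U_{t-1}$ and $U_{t-1}<U_t<3U_{t-1}$.
\end{itemize}
Consequently, for every $t\geq0$,
\[
\eps_t\geq\delta^2(\delta/3)^{2t},
\]
and convergence is not doubly exponential.
\end{proposition}

The two statements sustain each other over time. If the only way to resist an opponent is to have two allies, then an opponent is worth exactly one signal and two allies, dated one period earlier. An agent who has two allies of her own then has log odds
\[
\lambda+2U_t-V_t=2(U_t-U_{t-1})>0,
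\]
and so she holds. If one of her allies defects, then her log odds are at most
\[
\lambda+U_t-U_{t-1}-V_t=U_t-3U_{t-1}<0,
\]
and she gives in at once. This ensures that, in the next period too, resistance reveals two allies and nothing else.

In particular, suppose that the agents on a doubly infinite path have wrong signals and all other agents have correct ones. Then nobody ever changes her action. Each agent on the path is in a standoff, and every agent who is not in one has three friends who agree with her.

Since actions through period $t$ depend only on the network within distance $t$, the bound carries over to finite societies.

\begin{corollary}\label{finite}
Keep the assumptions of Proposition~\ref{binary}, but let the network be a finite 3-regular graph with $n$ agents. Suppose that, for at least half of the agents, the network within distance $t$ contains no cycle. Then the probability that all agents are correct in period $t$ is at most $\exp\left(-\tfrac{n}{2}(\delta/6)^{2t+2}\right)$.
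\end{corollary}

In a uniformly random 3-regular graph, a given agent has a cycle within distance $t$ with probability $O(4^t/n)$. So for some $c>0$, with probability tending to one, there are still mistaken agents in period $\lfloor c\log n\rfloor$.

\subsection{Richer Signals}

With binary signals, an agent who is outvoted two to one in period 0 is exactly indifferent in period 1, and Proposition~\ref{binary} has her defer. If instead most signals are slightly weaker than average, then most such agents strictly prefer to defer. The few who do not are screened out one period later, and the tie-breaking rule no longer matters.

\begin{proposition}\label{generic}
There is $\delta_0>0$ such that the following holds. Suppose that signals take finitely many values, that $\delta<\delta_0$, and that the greatest strength $\bar\ell$ satisfies
\[
\bar\ell\leq\lambda+\tfrac12,\qquad \Prob(|\ell|=\bar\ell)\geq\delta/2,\qquad\text{and}\qquad \Prob(|\ell|\geq\lambda)\leq\delta.
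\]
Then, under every symmetric tie-breaking rule, $\eps_t\geq\delta^{8t+2}$ for all $t\geq 0$.
\end{proposition}

For example, let a signal have strength $\lambda+1/4$ with probability $3\delta/4$. Otherwise let it have the strength, slightly below $\lambda$, that makes the overall error rate equal to $\delta$. All three conditions then hold strictly, and so they hold on an open set of symmetric four-valued distributions.

Standoffs also slow learning when beliefs are atomless and arbitrarily strong signals are available.

\begin{proposition}\label{tails}
Suppose that $\ell$ is atomless and that, for some $c,\alpha>0$,
\[
\Prob_-(\ell>x)\geq c\,e^{-x}(1+x)^{-\alpha}\qquad\text{for all }x\geq0.
\]
Then there is $C$ such that $\eps_t\geq\exp(-Ct^2\log t)$ for all $t\geq2$.
\end{proposition}

One example is the signal whose density in state $-$ is proportional to $(1+|x|)^{-2}/(1+e^x)$. Here we cannot say exactly what an opponent knows. However, the signal needed to resist him grows only at rate $t\log t$ or less, and the tail condition makes such signals common enough to sustain a chain.

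\subsection{More Friends}\label{more}

With $d\geq4$, an agent on a chain faces at least two friends off the chain, and the argument above does not apply. Appendix~\ref{higher} proves a bound in the other direction for these degrees: if signals are accurate enough, then $\eps_t\leq\delta(3/4)^t$. The reason is that when mistaken agents are rare, they cannot share many of their friends. Most agents who see a mistake therefore see only one, and can outvote it.

\section{Concluding Remarks}

Rapid growth in the amount of information within reach does not ensure rapid learning, even when agents are fully rational and the network has no cycles. An agent sees her own support directly, but learns of an opponent's support only with a lag. When the two are evenly matched, that lag keeps both from yielding.

Several questions remain. We have not proved a matching upper bound on the error at degree three, so learning there could be slower still. For exactly binary signals, our proof does not cover $\delta>1/3$, or agents who follow their own signals when indifferent in period 1. In the latter case an agent can resist an opponent with the help of a friend who began on the other side, and we do not control the weight of such a friend. Finally, whether convergence is doubly exponential for $d\geq4$, which includes the range conjectured by \cite{KT}, is not settled here.

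\begin{appendices}

\section{Proofs}\label{proofs}

\noindent\textbf{Proof of Lemma~\ref{cavity}:}
Deleting $i$ splits the tree into three branches, one for each friend. Fix all signals. We claim that the friends play $b_1,b_2,b_3$ through $t$ in the true process if and only if they do so when $i$ is replaced by an automaton playing $a$.

Suppose that they do so in one of the two processes, and that the processes coincide before some period $s\leq t$. In period $s$, every agent other than $i$ has the same observations in both, and so acts in the same way. Agent $i$ has seen the first $s$ entries of each $b_k$, so in the true process she plays $a_s$, as the automaton does. By induction the processes coincide through $t$, which proves the claim.

With the automaton in place, each friend's history is a function of the signals in his own branch. Given $\theta$, these are independent across branches and independent of $\ell$. This gives the product formula. If one friend is an automaton, apply the same argument to the other two branches.\eproof

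\bigskip
\noindent\textbf{Proof of Lemma~\ref{defect}:}
We have $p_0^\theta>0$ and $U_0>0$. Suppose that $p_{t-1}^\theta>0$ and $U_{t-1}>0$. Consider an agent next to an automaton that plays $+$. Let $\ell$ be her signal, and let $b_1,b_2$ be the histories of her other friends through $t-1$, with weights $w_1,w_2$. By Lemma~\ref{cavity}, the likelihood ratio of $(\ell,b_1,b_2)$ is $e^{\ell+w_1+w_2}$.

If she holds through $t-1$, then she gives the automaton weight $U_{t-1}$. If she then plays $-$ in period $t$, it follows from \eqref{odds} that $\ell+w_1+w_2\leq-U_{t-1}$. Integrating over all such $(\ell,b_1,b_2)$ gives
\begin{equation}\label{overturn}
r_t^+\leq e^{-U_{t-1}}r_t^-,
\end{equation}
which is the first statement. Next,
\[
p_t^+=p_{t-1}^+-r_t^+\geq e^{U_{t-1}}p_{t-1}^--e^{-U_{t-1}}r_t^-
= e^{U_{t-1}}p_t^-+\left(e^{U_{t-1}}-e^{-U_{t-1}}\right)r_t^-.
\]
Since $p_t^-+r_t^->0$, the right side is positive. Hence $p_t^+>0$, and so $p_t^->0$. The same inequality gives the second statement, and completes the induction. Finally, by \eqref{overturn} and the monotonicity of $U$,
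\[
p_s^+-p_t^+=\sum_{k=s+1}^t r_k^+\leq e^{-U_s}\sum_{k=s+1}^t r_k^-\leq e^{-U_s}p_s^-.
\]
This is the third statement.\eproof

\bigskip
\noindent\textbf{Proof of Lemma~\ref{chain}:}
An agent next to an automaton that plays $-$ holds through $t$ if her signal is in $Z_t$ and her other two friends are allies through $t-1$. By Lemma~\ref{cavity}, this has probability $z_t^\theta(p_{t-1}^\theta)^2$.

An agent next to an automaton that plays $+$ holds through $t+1$ if her signal is in $Z_{t+1}$, one other friend is an ally through $t$, and the last is an opponent through $t$. In state $-$, the factor for the ally in Lemma~\ref{cavity} is $p_t^-$. By symmetry, the factor for the opponent is $q_t^+$. The two ways of assigning these roles give disjoint events, and the second inequality follows.

Now take two friends $i$ and $j$. By the induction in the proof of Lemma~\ref{cavity}, both hold through $t$ if and only if each would do so were the other an automaton playing $+$. These two events depend on the signals on opposite sides of the link. So in state $-$ both agents hold through $t$ with probability $(p_t^-)^2$, and in that event $i$ is wrong in period $t$.\eproof

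\bigskip
\noindent\textbf{Proof of Proposition~\ref{binary}:}
Period-0 actions reveal signals. In period 1, an agent with a positive signal strictly prefers $+$ if at least two friends played $+$, is indifferent if exactly one did, and strictly prefers $-$ if none did. As the rule is deferential, she holds through 1 if and only if at least two friends played $+$. Therefore
\[
p_1^+=(1-\delta)(1-\delta^2)\geq\tfrac{16}{27}
\qquad\text{and}\qquad
p_1^-=\delta^2(2-\delta)\leq\tfrac{15}{27}\,\delta\leq\tfrac5{27}.
\]
It follows that $e^{-U_1}<\delta$. By Lemma~\ref{defect}, $p_t^+\geq\frac{16}{27}-\frac13\cdot\frac5{27}>\frac12$ for $t\geq1$. Since $p_t^+$ is nonincreasing,
\begin{equation}\label{basic}
U_1>\log(1/\delta)\qquad\text{and}\qquad p_t^+>\tfrac12\quad\text{for all }t\geq-1.
\end{equation}

Let $H(t)$ be the first statement of the proposition. We have just verified $H(1)$. Suppose that $H(1),\ldots,H(t)$ hold. We establish the second statement for $t$, and then $H(t+1)$.

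\medskip
\textit{The weight of an opponent.} For $0\leq s\leq t$ we have $z_s^+=1-\delta$ and $z_s^-=\delta$. By Lemma~\ref{chain}, $q_s^\theta>0$. So an agent who has held against an automaton playing $-$ has a feasible observation, and $H(s)$ applies to her. Lemma~\ref{cavity} then gives
\[
q_s^+=(1-\delta)(p_{s-1}^+)^2\qquad\text{and}\qquad q_s^-=\delta\,(p_{s-1}^-)^2\qquad\text{for }0\leq s\leq t.
\]
In particular, $V_t=\lambda+2U_{t-1}$.

\medskip
\textit{The upper bound on $U_t$.} By \eqref{basic}, $q_{t-1}^+\geq\frac23\cdot\frac14=\frac16$. Lemma~\ref{chain} thus gives
\begin{equation}\label{ratio}
p_t^-\geq(\delta/3)\,p_{t-1}^-.
\end{equation}
If $t\geq2$, then using $p_t^+\leq p_{t-1}^+$, $\delta\leq1/3$ and \eqref{basic},
\[
U_t-U_{t-1}\leq\log(3/\delta)\leq2\log(1/\delta)<2U_1\leq2U_{t-1}.
\]
If $t=1$, then $U_1=2\lambda+\log\frac{1+\delta}{2-\delta}<2\lambda$. In both cases $U_t<3U_{t-1}$.

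\medskip
\textit{The lower bound on $U_t$.} We have $r_1^-=\delta(1-\delta)^2>0$. For $2\leq s\leq t$, consider an agent with a positive signal next to an automaton that plays $+$. Suppose that a second friend is an opponent through $s-1$, and that the third defects in period $s-1$. She holds through $s-1$ by $H(s-1)$, but not through $s$ by $H(s)$. Hence $r_s^-\geq\delta\,q_{s-1}^+\,r_{s-1}^-$. It follows that $r_t^->0$, and so $U_t>U_{t-1}$ by Lemma~\ref{defect}.

\medskip
\textit{The next period.} Consider an agent with an opponent through $t$. By $H(t)$, she holds through $t$ if and only if her signal is positive and her other friends are allies through $t-1$. In that case, by \eqref{odds} and Lemma~\ref{defect}, her log odds in period $t+1$ are
\begin{align*}
&\text{equal to } 2(U_t-U_{t-1})>0 &&\text{if neither ally defects in period }t,\\
&\text{at most } U_t-3U_{t-1}<0 &&\text{if exactly one does},\\
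&\text{at most } -4U_{t-1}<0 &&\text{if both do}.
\end{align*}
This proves $H(t+1)$ and completes the induction.

\medskip
Thus \eqref{ratio} holds for every $t\geq1$. Since $p_0^-=\delta$, we obtain $p_t^-\geq\delta(\delta/3)^t$. The bound on $\eps_t$ follows from Lemma~\ref{chain}.\eproof

\bigskip
\noindent\textbf{Proof of Corollary~\ref{finite}:}
By induction on $t$, an agent's period-$t$ action is a function of the signals within distance $t$ of her, and that function is determined by the network within distance $t$; see also \cite{MST}. An agent with no cycle within distance $t$ is therefore wrong with probability $\eps_t$ in each state.

Fewer than $3\cdot4^t$ agents lie within distance $2t$ of any given agent. So we can greedily select at least $n/(6\cdot4^t)$ agents with no cycle within distance $t$, any two of whom are more than $2t$ apart. Given the state, their mistakes are independent. The probability that they are all correct is at most
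\[
\exp\left(-\frac{n\,\eps_t}{6\cdot4^t}\right)\leq\exp\left(-\frac n2\,(\delta/6)^{2t+2}\right),
\]
by Proposition~\ref{binary}.\eproof

\bigskip
\noindent\textbf{Proof of Proposition~\ref{generic}:}
All constants implicit in $O(\cdot)$ are absolute, and we take $\delta$ small enough for each of the finitely many comparisons below. None of these requirements depends on $t$.

A signal of strength $x$ is wrong with probability $1/(1+e^x)$. As $1+e^{\bar\ell}\leq e^{1/2}(1+e^\lambda)<2/\delta$,
\begin{equation}\label{top}
\Prob_-(\ell=\bar\ell)\geq\delta^2/4\qquad\text{and}\qquad\Prob_+(\ell=\bar\ell)\geq\delta/4.
\end{equation}
Lemma~\ref{defect} with $s=0$ gives $p_t^+\geq1-2\delta\geq1/2$ for all $t$.

\medskip
\textit{Period 1.} An agent with a positive signal holds through 1 if at least two friends played $+$. She does not if none did, since $\bar\ell<3\lambda$. If exactly one did, then she holds if and only if $\ell\in S$, where $S$ is $(\lambda,\infty)$ or $[\lambda,\infty)$ according to the tie-breaking rule. By assumption, $\Prob_+(S)\leq\delta$ and $\Prob_-(S)\leq\delta/(1+e^\lambda)=\delta^2$. Write $\Prob_-(S)=u\delta^2$ with $u\in[0,1]$. Then
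\begin{align*}
p_1^-&=\delta^2(2-\delta)+(1-\delta)^2u\delta^2, & p_1^+&=1-O(\delta),\\
q_1^-&=\delta^3+2\delta(1-\delta)u\delta^2, & q_1^+&=(1-\delta)^3+O(\delta^2).
\end{align*}
Hence
\[
U_1=2\lambda-\log(2+u)+O(\delta)\qquad\text{and}\qquad V_1=3\lambda-\log(1+2u)+O(\delta).
\]
An agent who played $+$ in period 0 gives a friend's history $(-,+)$ the weight
\[
G=\log\frac{\delta-q_1^-}{1-\delta-q_1^+}=-\log2+O(\delta).
\]
She gives $(+,-)$ weight at most $-\lambda$, and $(-,-)$ weight $-V_1$. Both are less than $G$. So every friend who is not an ally through 1 has weight at most $G$.

\medskip
\textit{Period 2.} For $t\geq2$, let $H'(t)$ be the following statement: $\bar\ell\in Z_t$, and an agent with an opponent through $t-1$ holds through $t$ only if her other two friends are allies through $t-1$.

Consider an agent who holds through 1 and has an opponent through 1. If her other friends are not both allies through 1, then her log odds in period 2 are at most
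\[
\bar\ell-V_1+U_1+G\leq\tfrac12+\log\frac{1+2u}{2+u}-\log2+O(\delta)\leq\tfrac12-\log2+O(\delta)<0.
\]
If they are both allies, then her log odds exceed $2U_1-V_1=\lambda-O(1)>0$. This proves $H'(2)$.

\medskip
\textit{Later periods.} Suppose that $H'(2),\ldots,H'(t)$ hold. Then $\bar\ell\in Z_s$ and $q_s^\theta>0$ for all $s\leq t$. By Lemma~\ref{cavity}, $q_t^\theta=z_t^\theta(p_{t-1}^\theta)^2$, so
\[
V_t=m_t+2U_{t-1},\qquad\text{where}\quad e^{m_t}=\frac{z_t^+}{z_t^-}=\mathbb E_-\left[e^\ell\mid\ell\in Z_t\right].
\]
By \eqref{odds}, if a signal is in $Z_t$ then so is every larger signal. Since $Z_t\subseteq Z_0$ and $\mathbb E_-[e^\ell\mid \ell\in Z_0]=e^\lambda$, it follows that $\lambda\leq m_t\leq\bar\ell$.

By \eqref{top} and Lemma~\ref{chain}, $q_s^+\geq\delta/16$ for $s\leq t$, and therefore
\begin{equation}\label{ratio2}
p_s^-\geq(\delta^3/32)\,p_{s-1}^-\qquad\text{for }1\leq s\leq t.
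\end{equation}
So $U_t-U_{t-1}\leq3\lambda+O(1)$, while $2U_{t-1}\geq2U_1\geq4\lambda-O(1)$.

We also have $r_1^->0$, since signals in $(0,\lambda)$ have positive probability and an agent with such a signal switches when two friends play $-$. For $2\leq s\leq t$, an agent with signal $\bar\ell$, an automaton ally, an opponent, and a friend who defects in period $s-1$ holds through $s-1$ but not through $s$. Thus $r_s^-\geq\Prob_-(\ell=\bar\ell)\,q_{s-1}^+\,r_{s-1}^->0$. By Lemma~\ref{defect}, $U_t>U_{t-1}$.

Now consider an agent who holds through $t$ and has an opponent through $t$. Her other friends are allies through $t-1$. If at least one of them defects in period $t$, then her log odds in period $t+1$ are at most
\[
(\bar\ell-m_t)+(U_t-U_{t-1})-2U_{t-1}\leq-\lambda+O(1)<0.
\]
If neither defects and her signal is $\bar\ell$, then her log odds are at least $2(U_t-U_{t-1})>0$. This proves $H'(t+1)$.

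Hence \eqref{ratio2} holds in every period. For $\delta\leq1/32$ we obtain $p_t^-\geq\delta^{4t+1}$, and Lemma~\ref{chain} completes the proof.\eproof

\bigskip
\noindent\textbf{Proof of Proposition~\ref{tails}:}
Let $\kappa=1-2\delta$. By Lemma~\ref{defect}, $p_t^+\geq\kappa$ for all $t$. Define
\[
x_0=0\qquad\text{and}\qquad x_{t+1}=\max\{x_t,\;V_t-2U_t\}.
\]
We claim that these numbers are well defined and that $Z_t$ contains every signal above $x_t$. This is true for $t=0$. If it is true for $t$, then $z_t^\theta>0$, so $V_t$ is finite by Lemma~\ref{chain}. The claim for $t+1$ then follows from \eqref{odds}.

Using $q_t^+\leq1$, $q_t^-\geq z_t^-(p_{t-1}^-)^2$ and $p_t^-\leq p_{t-1}^-$,
\[
V_t-2U_t=\log\frac{q_t^+\,(p_t^-)^2}{q_t^-\,(p_t^+)^2}\leq\log\frac1{z_t^-\kappa^2}\leq x_t+\alpha\log(1+x_t)+C_1
\]
for a constant $C_1>0$. Therefore
\[
0\leq x_{t+1}-x_t\leq\alpha\log(1+x_t)+C_1.
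\]
As $\log(1+x)\leq\sqrt x$, the increments of $\sqrt{1+x_t}$ are bounded, and so $x_t=O(t^2)$. Substituting this back shows that the increments of $x_t$ are $O(\log t)$, and hence that $x_t=O(t\log t)$. The tail condition then gives $-\log z_t^-=O(t\log t)$.

Since $Z_t$ contains only positive signals, $z_t^+\geq z_t^-$. By Lemma~\ref{chain},
\[
p_{t+1}^-\geq2\,z_{t+1}^-\,z_t^-\,\kappa^2\,p_t^-.
\]
Taking logarithms and summing yields $-\log p_t^-=O(t^2\log t)$. The result follows from $\eps_t\geq(p_t^-)^2$.\eproof

\section{An Exponential Guarantee for Higher Degrees}\label{higher}

In this appendix each agent has $d\geq4$ friends. The signal distribution and the tie-breaking rule can be any symmetric ones.

\begin{proposition}\label{upper}
If $d\geq4$ and $\delta\leq e^{-2d}d^{-3}$, then $\eps_t\leq\delta(3/4)^t$ for every $t\geq0$.
\end{proposition}

The proof transfers the process from the tree to a random regular graph, a device that goes back to \cite{Bol} and is developed by \cite{BS}. It then uses the counting argument of \cite{Pinsker} for the expansion of small sets.

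\bigskip
\noindent\textbf{Proof of Proposition~\ref{upper}:}
Fix $t$. An agent can always follow her signal, so $\eps_t\leq\delta$. Let $N$ be the number of her friends who are wrong in period $t$. Its distribution is the same in both states.

In period $t+1$ she could copy the majority of her friends, tossing a coin if they are evenly split. As $d\geq4$, this rule is never wrong if $N\leq1$, and it is wrong with probability at most $1/2$ if $N=2$. Her optimal choice does at least as well, so
\[
\eps_{t+1}\leq\tfrac12\,\mathbb E\left[\max\{N-1,0\}\right]=\tfrac12\left(d\,\eps_t-\Prob(N\geq1)\right).
\]
Let $\beta=d-3/2$. It suffices to show that $\Prob(N\geq1)\geq\beta\eps_t$. Suppose not, and choose a rational $x\in(0,\eps_t)$ with $\Prob(N\geq1)<\beta x$. Let $n$ range over integers for which $xn$ and $\beta xn$ are integers.

Form a bipartite multigraph with $n$ vertices on each side by taking the union of $d$ independent uniform perfect matchings. Give the vertices independent signals drawn under $\Prob_+$. On the tree, an agent's period-$t$ action is a function of the signals within distance $t$, and this function is invariant under the automorphisms that fix her. It can therefore be evaluated at any vertex whose neighborhood of radius $t$ has no cycle. Let $A$ be the set of left vertices at which it is defined and equals $-$, and let $B$ be the set of their neighbors.

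The fraction of vertices with a cycle within distance $t+1$ tends to zero in probability. Given the graph, membership in $A$ or $B$ is independent for vertices that are more than $2t+2$ apart. By Chebyshev's inequality, $|A|/n\to\eps_t$ and $|B|/n\to\Prob(N\geq1)$ in probability. So, with probability tending to one, some set of $xn$ left vertices has all of its neighbors in some set of $\beta xn$ right vertices.

On the other hand, a uniform matching sends a given set of $xn$ vertices into a given set of $\beta xn$ vertices with probability at most $(\beta x)^{xn}$. The probability that such a pair of sets exists is thus at most
\[
\binom n{xn}\binom n{\beta xn}(\beta x)^{dxn}
\leq\left[\frac ex\left(\frac e{\beta x}\right)^{\beta}(\beta x)^d\right]^{xn}
=\left[e^{d-1/2}\beta^{3/2}x^{1/2}\right]^{xn}.
\]
Since $x<e^{-2d}d^{-3}$, this is at most $e^{-xn/2}$, which tends to zero. This contradiction shows that $\eps_{t+1}\leq\frac34\eps_t$. As $\eps_0=\delta$, the result follows.\eproof

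\end{appendices}
\end{document}
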